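\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remarkth}[definition]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[A converse of Noether's theorem for momentum flows]{A converse of
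Noether's theorem for momentum flows. Applications to deep networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the quantities which a damped mechanical system conserves for
every potential that factors through a given model. For the heavy ball
and Nesterov flows of a linear network, Marcotte, Gribonval and Peyr\'e
found a family of such quantities. They proved its completeness in
depth-two cases and tested deeper examples by computer. We prove that
the family is complete, near generic points, for every depth and all
widths, and we count its independent members. The main tool comes from
the Hamilton-Jacobi equation: up to functional dependence, an algebra
of polynomials closed under inner products of gradients is closed under
the Laplacian. We also prove a converse of Noether's theorem for all
analytic models whose redundancy is a linear action, locally free
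outside complex codimension two. It applies to the path
parametrization of ReLU networks and to multi-head Transformers of any
depth. The converse is false in general: the potentials on $\CC^{16}$
invariant under $\mathrm{Spin}(10)\cdot U(1)$ share a first integral
which is not a function of the momentum map.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The momentum flow of a potential $V$ on a Euclidean space $E$ is the
second-order equation
\begin{equation}\label{flow}
\ddot\theta+\tau(t)\dot\theta=-\nabla V(\theta).
\end{equation}
A constant friction $\tau$ gives Polyak's heavy ball \cite{Po}, while
$\tau(t)=3/t$ gives the continuous limit of Nesterov's method
\cite{SuBoCa}. If $V$ is invariant under the rotations generated by a
skew-symmetric matrix $\xi$, Noether's theorem provides the first
integral
\begin{equation}\label{noether}
J_\xi=\la p,\xi\theta\ra,\qquad p=e^{\int\tau}\,\dot\theta
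\end{equation}
(see, for instance, \cite{TaKu}).

When a neural network is trained, $\theta$ is the vector of weights
and $V$ is a loss, which depends on the data. A function conserved for
all data is called a conservation law of the network. It records
information about the initialization that training cannot erase. Our
question is whether every conservation law is a function of the
integrals (\ref{noether}).

This problem was formulated by Marcotte, Gribonval and Peyr\'e
\cite{MGP2}. They found Noether integrals for linear networks and
proved that, in depth-two cases, there are no other laws. They also
proved that two-layer ReLU networks have no laws. For deeper networks,
both statements were supported by symbolic computation of a Lie
algebra, one architecture at a time. Later work is discussed in Remark
\ref{history}.

Our main result, Theorem \ref{linear}, solves the problem for linear
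networks of arbitrary depth and arbitrary widths. Near a generic point,
every continuous conservation law is a function of the known ones, and
the number of independent laws is given by a closed formula. The
difficulty lies in wide layers and bottlenecks. In their presence the
changes of basis in the hidden layers need not act freely, nor
transitively on the fibres of the model. We overcome it by following
the characteristics of the Hamilton-Jacobi equation up to their
caustics. This shows that the functions of $\theta$ generated by the
dynamics are stable under the Laplacian (Theorem \ref{laplace}), and
the Laplacian separates the layers.

When the redundancy of the model is a linear action which is locally
free outside complex codimension two, a shorter argument is available.
It gives a converse of Noether's theorem which makes no reference to an
architecture (Theorem \ref{converse}). We apply it to ReLU networks
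(Corollary \ref{relu}) and to Transformers with any number of blocks
and heads (Corollary \ref{transformer}). The freeness hypothesis cannot
simply be dropped, even for a compact group (Theorem \ref{spin}).

The paper is organized as follows. Section \ref{s2} reduces
completeness to a rank computation by means of the orbit theorem.
Section \ref{s3} contains the general converse and the counterexample.
Section \ref{s4} is devoted to the Hamilton-Jacobi argument. In Section
\ref{s5} we treat the three classes of networks and review earlier
work. We finish with some open questions and an appendix containing
three technical proofs.

\section{Conservation laws and the orbit theorem}\label{s2}

The reduction in this section is a Hamiltonian form of the Lie algebra
criterion of \cite{MGP1,MGP2}. We prove it because we also allow laws
which are only continuous.

A \emph{model} is a family $\cF$ of real analytic functions on $E$. Its
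\emph{potentials} are the functions $V=\ell(f_1,\dots,f_k)$, with
$f_i\in\cF$ and $\ell$ smooth. For a network $g(\theta,x)$, the family
$\cF$ consists of the components of $g(\cdot,x)$, for all inputs $x$.
We fix a smooth function $\tau$ on an open interval $I$ and put
$a=e^{\int\tau}$. Then (\ref{flow}) reads
\begin{equation}\label{ham}
\dot\theta=a^{-1}p,\qquad \dot p=-a\nabla V(\theta).
\end{equation}
We write $z=(\theta,p)$. A property is \emph{generic} if it holds on an
open dense set.

\begin{definition}
A \emph{conservation law} of $\cF$ is a continuous function on an open
subset of $I\times E\times E$ which, for every potential $V$, is
constant along the solutions of (\ref{ham}) contained in that subset.

A map $J:E\times E\to\R^m$ whose components are conservation laws is
\emph{complete} if, for generic $z$ and every $t$, each conservation
law defined near $(t,z)$ is a function of $J$ in a neighbourhood of
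that point.
\end{definition}

On $E\times E$ we use the notation
\[
\{F,G\}=\la\partial_\theta F,\partial_pG\ra-\la\partial_pF,\partial_\theta G\ra,
\qquad X_F=(\partial_pF,-\partial_\theta F),
\]
\[
T=\tfrac12|p|^2,\qquad DF=\{F,T\}=\la p,\partial_\theta F\ra.
\]
Let $\cP$ be the smallest vector space which contains $\cF$ and is
stable under $D$ and the bracket. Define
\[
\cN_z=\{\zeta\in E\times E\;:\;dF(z)\zeta=0\mbox{ for all }F\in\cP\}.
\]
By analyticity, $\dim\cN_z$ is minimal on an open dense set, whose
points we call \emph{regular}. Denote by $\cB$ the algebra of analytic
functions on $E\times E$ whose differential vanishes on $\cN_z$ at
every regular point.

\begin{lemma}\label{closure}
The algebra $\cB$ is stable under $D$ and under the bracket.
\end{lemma}

\begin{proof}
Near a regular point, choose $F_1,\dots,F_m\in\cP$ whose differentials
form a basis of the annihilator of $\cN$. Each element of $\cB$ is
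locally a function of the $F_i$. Since $DF_i$ and $\{F_i,F_j\}$ belong
to $\cP$, the chain rule gives the result.
\end{proof}

For a space $\fk\subseteq\so(E)$, put
$\fk z=\{(\xi\theta,\xi p):\xi\in\fk\}$.

\begin{proposition}\label{criterion}
Suppose that $\la\nabla f(\theta),\xi\theta\ra=0$ for all $f\in\cF$,
$\xi\in\fk$ and $\theta\in E$. Let $J$ have components $J_\xi$, where
$\xi$ runs over a basis of $\fk$. Then the $J_\xi$ are conservation
laws and $\fk z\subseteq\cN_z$. If $\cN_z=\fk z$ for generic $z$, then
$J$ is complete.
\end{proposition}

\begin{proof}
The function $J_\xi$ commutes with $T$ and with $\cF$. Hence it is a
conservation law and it commutes with $\cP$. As
$X_{J_\xi}=(\xi\theta,\xi p)$, we obtain $\fk z\subseteq\cN_z$.

Up to the factor $a$, the vector field of (\ref{ham}) is $Z+a^2X_V$,
where $Z=a\,\partial_t+X_T$. The $C^\infty$-module spanned by these
fields and their iterated brackets is a Lie algebra which contains $Z$
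and the $X_f$, $f\in\cF$. Since $[Z,X_F]=\pm X_{DF}$, it contains $X_F$
for all $F\in\cP$. The vectors $X_F(z)$ span the symplectic orthogonal
of $\cN_z$, which is $\ker dJ(z)$ when $\cN_z=\fk z$.

Near a generic point $J$ has constant rank, and we can take an
arbitrarily small neighbourhood in $I\times E\times E$ in which its
level sets are connected submanifolds. The fields $Z+a^2X_V$ are
tangent to them and bracket generating on them. By the Rashevsky-Chow
theorem \cite{AgSa}, each of these level sets is a single orbit. A
conservation law is constant on orbits.
\end{proof}

\begin{remark}\label{square}
For a network, the proof only needs the squared losses
$V=\sum_i|g(\theta,x_i)-y_i|^2$. Indeed, by doubling the data set we
isolate $Z$, and by changing one label we isolate $X_f$. Thus our
completeness results also hold if conservation is required for these
potentials alone.
\end{remark}

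\section{Linear symmetries and the converse of Noether's theorem}\label{s3}

\subsection{Actions which are free in codimension one}

Let $\fg$ be a Lie algebra of linear maps of $E$, not necessarily
skew-symmetric. In the complexification $E_\CC$, consider the algebraic
cone
\[
\Sigma=\{x\in E_\CC\;:\;\xi x=0\mbox{ for some non-zero }\xi\in\fg_\CC\}.
\]

\begin{theorem}\label{converse}
Assume that:
\begin{enumerate}
\item[(H1)] for generic $\theta$, the orthogonal complement of
$\{\nabla f(\theta):f\in\cF\}$ is $\fg\theta$;
\item[(H2)] $\Sigma$ has complex codimension at least two.
\end{enumerate}
Then the Noether integrals of $\fk=\fg\cap\so(E)$ are complete.
\end{theorem}

\begin{proof}
Call $(\theta,p)$ \emph{good} if $\theta$ lies in the open dense set of
(H1) and $\alpha\theta+\beta p\notin\Sigma$ for all
$(\alpha,\beta)\in\CC^2\setminus\{0\}$. A generic projective line
misses a variety of codimension two, so the good points form an open
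dense set. They have the following property:
\begin{equation}\label{line}
\begin{array}{c}
\mbox{if $X+tY\in\fg(\theta+tp)$ for all small real $t$,}\\[2pt]
\mbox{then $(X,Y)=(\xi\theta,\xi p)$ for some $\xi\in\fg$.}
\end{array}
\end{equation}
Indeed, $\xi\mapsto\xi(\alpha\theta+\beta p)$ is injective on
$\fg_\CC$. So the solvability of
$\xi(\alpha\theta+\beta p)=\alpha X+\beta Y$ is expressed by the
vanishing of minors, and it holds for every
$[\alpha:\beta]\in\CC P^1$. The unique solution is holomorphic on
$\CC P^1$, hence constant, and it is real at $[1:0]$.

Let $z$ be good and $(X,Y)\in\cN_z$. For $f,g\in\cF$, the Taylor
coefficients in $(s,t)$ of
$f\bigl(\theta+t(p+s\nabla g(\theta))\bigr)$ are multiples of the
functions $\{g,\cdot\}^mD^nf\in\cP$. Hence the differential of this
function vanishes on $(X,Y)$. By (H1), for small $s$ and $t$,
\[
X+t\bigl(Y+s\Hess g(\theta)X\bigr)\in
\fg\bigl(\theta+t(p+s\nabla g(\theta))\bigr).
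\]
We apply (\ref{line}) for each small $s$. The element $\xi$ is
determined by $X=\xi\theta$, so it does not depend on $s$. Therefore
\[
Y=\xi p,\qquad \Hess g(\theta)\,\xi\theta=\xi\nabla g(\theta).
\]
On the other hand, differentiating the identity
$\la\nabla g(\theta),\xi\theta\ra=0$ gives
$\Hess g(\theta)\,\xi\theta=-\xi^T\nabla g(\theta)$. Thus the symmetric
map $S=\xi+\xi^T$ kills every $\nabla g(\theta)$, and its image lies in
$\fg\theta$.

Since $\cP$ is stable under $D$, the vector
$(X+tY,Y)=(\xi(\theta+tp),\xi p)$ belongs to $\cN_{(\theta+tp,p)}$. For
small $t$ this point is good, and the same argument, with the same
$\xi$, shows that the image of $S$ lies in $\fg(\theta+tp)$. If $w$ is
in this image, (\ref{line}) gives $(w,0)=(\eta\theta,\eta p)$ with
$\eta\in\fg$. As $p\notin\Sigma$, we get $\eta=0$ and $w=0$.
Consequently $\xi\in\fk$, and Proposition \ref{criterion} applies.
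\end{proof}

\subsection{An explicit example: spinors in dimension ten}

Let $C_1,\dots,C_{10}$ be symmetric matrices on $E=\R^{32}$ with
$C_iC_j+C_jC_i=2\delta_{ij}$, and let
\begin{equation}\label{fkm}
\cF=\Bigl\{\,|\theta|^2,\ \sum_{i=1}^{10}\la C_i\theta,\theta\ra^2\Bigr\}.
\end{equation}
We use two known facts. First, the common level sets of these two
functions are the orbits of $K=\mathrm{Spin}(10)\cdot U(1)$ acting on
$E=\CC^{16}$ by the isotropy representation of $E_6/K$. This is the
homogeneous Clifford family with multiplicities $(9,6)$ in \cite{FKM},
and $\so(10)$ is spanned by the $C_iC_j$, $i<j$. Second, $K$ is the
largest connected subgroup of $O(E)$ with these orbits \cite{Da,EsHe}.
So (H1) holds with $\fg=\fk=\so(10)\oplus\R$, and $\fk$ contains all
infinitesimal isometries which preserve $\cF$.

\begin{theorem}\label{spin}
The model (\ref{fkm}) has a polynomial conservation law, of degree at
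most eight in $(\theta,p)$, which is functionally independent of the
Noether integrals of $\fk$.
\end{theorem}

\begin{proof}
Let $\mathfrak s$ be the span of the $78$ quadratic functions
\[
|\theta|^2,\ \la\theta,p\ra,\ |p|^2,\quad
\la C_i\theta,\theta\ra,\ \la C_i\theta,p\ra,\ \la C_ip,p\ra,\quad
\la C_iC_j\theta,p\ra\ \ (i<j).
\]
On $E_\CC\otimes\CC^2$ their Hamiltonian fields span the same space as
$1\otimes\sigma_a$, $C_i\otimes\sigma_a$ and $C_iC_j\otimes1$, where
the $\sigma_a$ are the Pauli matrices. Let $C$ be a complex multiple of
$C_1\cdots C_{10}$ with $C^2=1$. The thirteen matrices
$\sqrt{-1}\,CC_i\otimes1$ and $C\otimes\sigma_a$ are anticommuting
involutions, and their products in pairs span that same space. Hence
$\mathfrak s$ is a Lie algebra, and $\mathfrak s_\CC=\so(13,\CC)$ acts
on $\CC^{64}$ by the spin representation. The subalgebra
$\so(10,\CC)$ is the annihilator of a non-degenerate $3$-plane
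$\Pi\subset\CC^{13}$.

Let $\mu:\CC^{64}\to\so(13,\CC)$ be the quadratic momentum map of
$\mathfrak s_\CC$, and put $I_1=\tr\mu^2$, $I_2=\tr\mu^4$. These
polynomials are real on $E\times E$ and commute with $\mathfrak s$. So
they commute with $T$ and $\cF$, and they are conservation laws.

Consider the weights $\lambda_1=\frac12(1,1,1,1,1,1)$ and
$\lambda_2=\frac12(1,1,1,-1,-1,-1)$, and let $z$ be a combination of
weight vectors for $\pm\lambda_1,\pm\lambda_2$ (compare \cite{GaVi}).
No sum of two of these four weights is a root. Thus $\mu(z)$ lies in
the Cartan subalgebra, and it is an arbitrary combination of
$\lambda_1$ and $\lambda_2$. Its eigenvalues on $\CC^{13}$ are $0$,
once, and $\pm\alpha,\pm\beta$, three times each, with $\alpha,\beta$
arbitrary. This has two consequences.

First, $I_1=6(\alpha^2+\beta^2)$ and $I_2=6(\alpha^4+\beta^4)$ at these
points, so $I_1$ and $I_2$ are independent. Second, for generic
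$\alpha,\beta$ the map $\mu(z)$ is diagonalizable with multiplicities
at most three. A generic $3$-plane therefore generates $\CC^{13}$ under
$\mu(z)$. Since $SO(13,\CC)$ is transitive on non-degenerate
$3$-planes, $\Pi$ generates $\CC^{13}$ under $\mu(z)$ for some $z$, and
hence for generic real $z$. At such a point, no non-zero element of
$\so(10)$ commutes with $\mu(z)$.

Suppose that both $I_1$ and $I_2$ depend on the Noether integrals. At a
generic $z$, the vectors $X_{I_1},X_{I_2}$ are then independent and lie
in $\fk z$. As $\so(10)$ has codimension one in $\fk$, some non-zero
combination of them is $\xi z$ with $\xi\in\so(10)$. But
$d\mu(X_{I_k})=0$, so $[\xi,\mu(z)]=0$. This forces $\xi=0$, a
contradiction.
\end{proof}

\section{Transnormal algebras and the Hamilton-Jacobi equation}\label{s4}

Let $\cA$ be the algebra of the polynomials in $\theta$ alone which
belong to $\cB$. By Lemma \ref{closure}, it is stable under
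\[
\Gamma(f,g)=\la\nabla f,\nabla g\ra=\{f,Dg\}.
\]
Such algebras are called \emph{transnormal} in \cite{MeRa1}.

Let $k$ be the maximal dimension of the spaces
$H_\theta=\{\nabla f(\theta):f\in\cA\}$. Given
$\rho=(\rho_1,\dots,\rho_k)\in\cA^k$, restrict $\rho$ to the open set
where the $\nabla\rho_i$ are independent. A connected component of a
level set of this restriction will be called a \emph{leaf}. The leaves
cover an open dense set, and their normal spaces are the $H_\theta$.
From the definition of $\cB$, we see that a polynomial belongs to $\cA$
if and only if it is constant on every leaf. In particular, $f^2\in\cA$
implies $f\in\cA$.

The purpose of this section is to prove the following result.

\begin{theorem}\label{laplace}
If $f\in\cA$, the eigenvalues of $\Hess f$ are constant on every leaf.
In particular, $\Delta f\in\cA$.
\end{theorem}

\begin{remark}
For singular Riemannian foliations and manifold submetries of spheres,
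the corresponding facts are known and are proved by comparing focal
points; see \cite[Proposition 2.3]{Ra} and \cite{LyRa,MeRa2}. We follow
that idea. However, we do not know in advance that $\cA$ defines such a
structure, so the proof has to avoid the singular level sets.
\end{remark}

The characteristics of the Hamilton-Jacobi equation
$\partial_tS+\frac12|\nabla S|^2=0$ with initial value $f$ are given by
\[
\Psi_t(\theta)=\theta+t\nabla f(\theta).
\]
Their caustics occur at the times $-1/\lambda$, where $\lambda$ is a
non-zero eigenvalue of $\Hess f$. We first show that $\Psi_t$ respects
$\cA$.

\begin{lemma}\label{characteristics}
If $f,g\in\cA$, then $g\circ\Psi_t$ is a polynomial in $t$ with
coefficients in $\cA$.
\end{lemma}

\begin{proof}
We prove by induction on $n$ that
$d^ng(\nabla f_1,\dots,\nabla f_n)\in\cA$ for all $f_i\in\cA$. By
polarization we may take all the $f_i$ equal. The inductive step is the
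identity
\begin{align*}
d^{n+1}g(\nabla f,\dots,\nabla f)={}&
\Gamma\bigl(f,d^ng(\nabla f,\dots,\nabla f)\bigr)\\
&-\tfrac n2\,d^ng\bigl(\nabla\Gamma(f,f),\nabla f,\dots,\nabla f\bigr).
\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{laplace}]
Let $\Lambda$ be a leaf, defined by $\rho$, and let $\theta\in\Lambda$.
By Lemma \ref{characteristics}, $\Psi_t$ maps $\Lambda$ into a level
set of $\rho$. For small $t$, a dimension count gives
$d\Psi_t(T_\theta\Lambda)=\ker d\rho(\Psi_t\theta)$. Moreover, for
$Y\in T_\theta\Lambda$,
\[
\la\nabla f(\theta),d\Psi_tY\ra=df(Y)+\tfrac t2\,d\Gamma(f,f)(Y)=0.
\]
It follows that
\begin{equation}\label{wedge}
\nabla f(\theta)\wedge\nabla\rho_1(\Psi_t\theta)\wedge\dots\wedge
\nabla\rho_k(\Psi_t\theta)=0
\end{equation}
for small $t$. Being polynomial in $t$, this identity holds for all
$t$.

Now consider
\[
G(t)=\det\bigl(\Gamma(\rho_i,\rho_j)(\Psi_t\theta)\bigr)\cdot
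\det\bigl(\Gamma(\rho_i\circ\Psi_t,\rho_j\circ\Psi_t)(\theta)\bigr).
\]
By Lemma \ref{characteristics}, this polynomial does not depend on
$\theta\in\Lambda$, and $G(0)\neq0$. Fix a real $t$ with $G(t)\neq0$.
We claim that $d\Psi_t$ is invertible at every point of $\Lambda$.

By (\ref{wedge}), we can write
\begin{equation}\label{combination}
\nabla f(\theta)=\sum_ic_i\nabla\rho_i(\Psi_t\theta).
\end{equation}
The $c_i$ solve the invertible system
$\sum_ic_i\,\Gamma(\rho_i,\rho_j)(\Psi_t\theta)
=\partial_t\rho_j(\Psi_t\theta)$, so they are constant on $\Lambda$.
Suppose that $d\Psi_tY=0$. Then $Y$ is orthogonal to the vectors
$\nabla(\rho_i\circ\Psi_t)(\theta)$, which form a basis of $H_\theta$.
Thus $Y\in T_\theta\Lambda$. Differentiating (\ref{combination}) along
$Y$, we find $\Hess f\,Y=0$. Hence $Y=d\Psi_tY-t\Hess f\,Y=0$, which
proves the claim.

So each eigenvalue of $\Hess f$ on $\Lambda$ is either $0$ or $-1/t$
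for a root $t$ of $G$. The ordered eigenvalues are continuous and take
finitely many values on the connected set $\Lambda$. They are therefore
constant.
\end{proof}

\begin{corollary}\label{tools}
Let $E=E'\oplus E''$ be an orthogonal splitting, and write
$\theta=(\theta',\theta'')$.
\begin{enumerate}
\item[(i)] If $|\theta'|^2\in\cA$, then $\cA$ is stable under the
operators $\Delta'$ and $\Gamma'$ taken in the variable $\theta'$ only.
\item[(ii)] If $S$ is symmetric, $\la S\theta,\theta\ra\in\cA$, and
$E'$ is the eigenspace of a non-zero eigenvalue of $S$, then
$|\theta'|^2\in\cA$.
\item[(iii)] Let $g'(\theta')$ and $g''(\theta'')$ be non-zero,
non-negative homogeneous polynomials. If $g'g''\in\cA$, then
$g',g''\in\cA$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The operator $\Gamma(\frac12|\theta'|^2,\cdot)$ is the Euler
operator of $\theta'$, so $\cA$ is graded by the degree in $\theta'$.
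For $f,g$ homogeneous in $\theta'$, the polynomials $\Delta'f$ and
$\Gamma'(f,g)$ are graded components of $\Delta f$ and $\Gamma(f,g)$.

(ii) Iterating $\Gamma$ we obtain $\la S^n\theta,\theta\ra\in\cA$ for
all $n\geq1$. The projection onto $E'$ is a linear combination of these
powers.

(iii) Let $2d$ be the degree of $g'$. Then $e^{t\Delta}g'$ is a
polynomial in $t$ of degree $d$, whose leading coefficient
$\Delta^dg'/d!$ is a positive constant, because it is a positive
multiple of the Gaussian mean of $g'$. The same holds for $g''$. The
product $(e^{t\Delta}g')(e^{t\Delta}g'')=e^{t\Delta}(g'g'')$ has
coefficients in $\cA$, so it is a fixed polynomial in $t$ along each
leaf. That polynomial has finitely many divisors with a given leading
coefficient. By continuity, both factors are constant along the leaf.
Now put $t=0$.
\end{proof}

\section{Applications to deep networks}\label{s5}

\subsection{Linear networks}

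Fix positive integers $r_0,\dots,r_L$. Let $E$ be the space of tuples
$W=(W_1,\dots,W_L)$, where $W_j$ is an $r_j\times r_{j-1}$ matrix, with
the Frobenius norm. The model $\cF$ consists of the entries of
\[
\phi(W)=W_L\cdots W_1.
\]
Write $P_j=e^{\int\tau}\dot W_j$. For $0<j<L$ and $A\in\so(r_j)$, the
variation
\begin{equation}\label{rotation}
\delta W_j=AW_j,\qquad\delta W_{j+1}=-W_{j+1}A
\end{equation}
is skew-symmetric and preserves $\phi$. If $r_{j-1}=r_{j+1}=1$, the
same is true of
\begin{equation}\label{extra}
\delta W_j=AW_{j+1}^T,\qquad\delta W_{j+1}^T=AW_j.
\end{equation}
Let $\fk$ be the span of all these variations. Its Noether integrals,
found in \cite{MGP2}, are the entries of
\begin{align*}
J_j&=W_jP_j^T-P_jW_j^T+W_{j+1}^TP_{j+1}-P_{j+1}^TW_{j+1},\\
J_j'&=W_jP_{j+1}-P_{j+1}^TW_j^T+W_{j+1}^TP_j^T-P_jW_{j+1}
\qquad(\mbox{if }r_{j-1}=r_{j+1}=1).
\end{align*}

\begin{theorem}\label{linear}
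For every depth $L$, all widths $r_0,\dots,r_L$ and every friction
$\tau$, the integrals $J_j$ and $J_j'$ are complete. The number of
independent conservation laws near a generic point is
$\nu_1+\dots+\nu_{L-1}$, where
\[
\nu_j=\binom{r_j}{2}-\binom{\max(0,\,r_j-2r_{j-1}-2r_{j+1})}{2},
\]
except that $\nu_j=4r_j-6$ when $r_{j-1}=r_{j+1}=1$ and $r_j\geq2$.
\end{theorem}

The proof needs three preliminary results. For $0<j<L$ and
$a,b\geq0$, put
\[
N_j=W_{j+1}^TW_{j+1},\qquad R_j=W_jW_j^T,\qquad
e^j_{ab}=\tr(N_j^aR_j^b).
\]
We denote by $\nabla_j$, $\Delta_j$ and $\Gamma_j$ the operators taken
in the variable $W_j$.

\begin{proposition}\label{invariants}
Suppose that $L\geq2$, that $r_1,\dots,r_{L-1}\geq2$ and that
$r_2\geq2$. Then $\cA$ contains all the functions $|W_j|^2$ and
$e^j_{ab}$, as well as $|W_1c|^2$ and $|W_L^Tc'|^2$ for all vectors $c$
and $c'$.
\end{proposition}

\begin{proof}
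We repeatedly use the formula
\begin{equation}\label{cut}
\Delta_j|M'W_jM|^2=2|M'|^2|M|^2,
\end{equation}
valid when $M$ and $M'$ do not depend on $W_j$.

\emph{The first layer.} Let $c$ be a unit vector and
$g=|\phi c|^2\in\cA$. This polynomial is quadratic in each layer. By
(\ref{cut}), $\Delta^{L-1}g$ is a positive multiple of
\[
\frac{|W_1c|^2}{r_1}+\sum_{j=2}^L\frac{|W_j|^2}{r_{j-1}r_j},
\]
and it belongs to $\cA$ by Theorem \ref{laplace}. Let
$B=\{j\geq2:r_{j-1}r_j=r_1r_2\}$. Since $r_2\geq2$, the layers in $B$
form an eigenspace of this quadratic form. By Corollary
\ref{tools}(ii) and (i), the algebra $\cA$ is stable under
$\Delta_B=\sum_{j\in B}\Delta_j$. As $2\in B$, formula (\ref{cut})
gives
\[
\Delta_B^{|B|}g=|W_1c|^2\,g'',
\]
where $g''$ is a non-zero, non-negative homogeneous polynomial in
$W_3,\dots,W_L$, possibly constant. By Corollary \ref{tools}(iii),
$|W_1c|^2\in\cA$. Summing over an orthonormal basis, we get
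$|W_1|^2\in\cA$.

\emph{The other layers.} Suppose that $|W_1|^2,\dots,|W_j|^2\in\cA$,
with $j<L$. Then $\cA$ is stable under $\Gamma_j$, under
$\Delta_1,\dots,\Delta_j$, and hence under
$\Delta_{>j}=\Delta-\Delta_1-\dots-\Delta_j$. Applying
$\Delta_{>j}^{L-j-1}\Delta_1\cdots\Delta_{j-1}$ to $|\phi|^2$ we obtain
a positive multiple of
\[
g_1=\tr(W_j^TSW_j),\qquad S=N_j+\lambda\,\mathrm{Id},
\]
where $\lambda$ is a polynomial in $W_{j+2},\dots,W_L$. Now
$\Delta_jg_1=2r_{j-1}\tr S$ and
$\Delta_j\Gamma_j(g_1,g_1)=8r_{j-1}\tr S^2$. So $\cA$ contains
\[
g_2=\tr S^2-\frac{(\tr S)^2}{r_j}=\tr N_j^2-\frac{(\tr N_j)^2}{r_j}.
\]
This is a non-negative quartic in $W_{j+1}$. It is non-zero on matrices
of rank one, because $r_j\geq2$. It is also invariant under left and
right multiplication by orthogonal matrices. Hence $\Delta g_2$ is a
multiple of $|W_{j+1}|^2$, and the multiple is non-zero since
$\Delta^2g_2>0$. By induction, all the $|W_j|^2$ are in $\cA$.

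\emph{The remaining functions.} Now $\cA$ is stable under every
$\Delta_j$ and $\Gamma_j$. Removing layers by (\ref{cut}), we get
$|W_L^Tc'|^2\in\cA$ and $e^j_{11}=|W_{j+1}W_j|^2\in\cA$. The identities
\[
\Gamma_j(e^j_{a1},e^j_{11})=4e^j_{a+1,1},\qquad
\Delta_je^j_{a1}=2r_{j-1}e^j_{a0}
\]
give all the $e^j_{a1}$ and $e^j_{a0}$. Working in the layer $j+1$
instead, we get the $e^j_{1b}$ and $e^j_{0b}$. Finally,
$\Gamma_j(e^j_{a1},e^j_{0b})=4b\,e^j_{ab}$.
\end{proof}

\begin{lemma}\label{gram}
Let $B$ be a real matrix of maximal rank. If $B^T\delta B$ is
skew-symmetric, then $\delta B=AB$ for some skew-symmetric matrix $A$.
\end{lemma}

Recall that a square matrix is \emph{non-derogatory} if all its
eigenspaces have dimension one. A pair $(W,P)$ of real $m\times n$
matrices, with $m\geq n$, will be called \emph{admissible} if $M^TM$ is
non-derogatory for every $M=\alpha W+\beta P$ with
$(\alpha,\beta)\in\CC^2\setminus\{0\}$.

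\begin{proposition}\label{pencil}
The admissible pairs form an open dense set. Suppose that $(W,P)$ is
admissible and that
\[
\tr\bigl((M^TM)^kM^TY\bigr)=0,\qquad M=W+tP,
\]
for all $k\geq0$ and all real $t\neq0$. Then $W^TY$ and $P^TY$ are
skew-symmetric.
\end{proposition}

Lemma \ref{gram} and Proposition \ref{pencil} are proved in the
Appendix.

\begin{proof}[Proof of Theorem \ref{linear}]
By Proposition \ref{criterion}, we have to show that
$\cN_z\subseteq\fk z$ for generic $z$, and to compute $\dim\fk z$.

\emph{Step 1: reduction.} If $r_j=1$ with $0<j<L$, the entries of
$\phi$ are the products of an entry of $W_L\cdots W_{j+1}$ and an entry
of $W_j\cdots W_1$. Corollary \ref{tools}(iii), applied to their
squares, shows that both factors are in $\cA$. We cut the network in
this way at every hidden layer of width one. By Lemma \ref{closure},
$\cB$ contains the space $\cP$ of each piece, so $\cN_z$ is generically
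contained in the direct sum of the spaces $\cN$ of the pieces. We may
thus assume that $r_1,\dots,r_{L-1}\geq2$.

If $L=1$, then $\cP$ contains the entries of $W_1$ and $P_1$, and
$\cN_z=0$. If $L=2$ and $r_0=r_2=1$, put
$x_\pm=(W_1\pm W_2^T)/\sqrt2$, with momenta $p_\pm$. Then
\[
2\phi=|x_+|^2-|x_-|^2,\qquad\Gamma(\phi,\phi)=|x_+|^2+|x_-|^2.
\]
Applying $D$, we see that $\cP$ contains the entries of the Gram
matrices of $(x_+,p_+)$ and $(x_-,p_-)$. Here
$\fk=\so(r_1)\oplus\so(r_1)$ rotates $x_+$ and $x_-$ independently. So
Lemma \ref{gram} gives $\cN_z=\fk z$, of dimension $2(2r_1-3)$.

In all other cases Proposition \ref{invariants} applies, either to the
network or to its transpose $(W_L^T,\dots,W_1^T)$, and its conclusion
is invariant under transposition. For $0<j<L$, put
\[
U_j=(W_j\,|\,W_{j+1}^T),\qquad U_j'=(P_j\,|\,P_{j+1}^T).
\]
Singular vectors will always correspond to non-zero singular values. We
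fix a regular point $z=(W,P)$ with the following generic properties:
\begin{enumerate}
\item[(G1)] all $W_j$ and $P_j$ have maximal rank and simple non-zero
singular values;
\item[(G2)] all $U_j$ and $(U_j\,|\,U_j')$ have maximal rank, and no
left singular vector of $W_j$ is orthogonal to a right singular vector
of $W_{j+1}$;
\item[(G3)] $(W_j,P_j)$ is admissible if $r_j\geq r_{j-1}$, and
$(W_j^T,P_j^T)$ is admissible if $r_j\leq r_{j-1}$.
\end{enumerate}
Let $\zeta=(\delta W,\delta P)\in\cN_z$.

\emph{Step 2: the component $\delta W$.} By (G1), the singular values
and vectors of the $W_j$ are locally smooth functions of $W$. Let
$\sigma_l,u_l$ be the singular values and left singular vectors of
$W_j$, and let $\sigma_k',v_k$ be the singular values and right
singular vectors of $W_{j+1}$. For $a,b\geq1$,
\[
e^j_{0b}=\sum_l\sigma_l^{2b},\qquad e^j_{a0}=\sum_k(\sigma_k')^{2a},
\qquad
e^j_{ab}=\sum_{k,l}(\sigma_k')^{2a}\sigma_l^{2b}\la v_k,u_l\ra^2.
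\]
All these functions are stationary along $\delta W$. By Vandermonde's
determinant and (G2), so are $\sigma_l$, $\sigma_k'$ and
$\la v_k,u_l\ra$. The matrix with columns $u_l,v_k$ has the same image
as $U_j$, so it has maximal rank, and its Gram matrix is stationary.
Lemma \ref{gram} gives $A_j\in\so(r_j)$ with $\delta u_l=A_ju_l$ and
$\delta v_k=A_jv_k$.

By Proposition \ref{invariants}, $W_1^TW_1$ and $W_LW_L^T$ are also
stationary. Hence so are the right singular vectors of $W_1$ and the
left singular vectors of $W_L$. With $A_0=0$ and $A_L=0$, the singular
value decomposition now gives
\[
\delta W_j=A_jW_j-W_jA_{j-1}.
\]
After subtracting an element of $\fk z$, we may assume that
$\zeta=(0,Y)$.

\emph{Step 3: one layer at a time.} The algebra $\cB$ contains
$|P_j|^2=\frac12D^2|W_j|^2$. Thus it is stable under the derivations
$\la P_j,\nabla_j\ra$, and under $\la\nabla g,\partial_P\ra$ for
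$g\in\cA$. On polynomials, their exponentials are finite sums. So, for
$f,g\in\cA$ and real numbers $s,t_1,\dots,t_L$, the function $f(M)$
belongs to $\cB$, where
\[
M_j=W_j+t_j\bigl(P_j+s\nabla_jg(W)\bigr).
\]
Evaluating its differential on $(0,Y)$, we obtain
\begin{equation}\label{star}
\sum_jt_j\la\nabla_jf(M),Y_j\ra=0.
\end{equation}

Suppose that $r_j\geq r_{j-1}$. In (\ref{star}) take
$f=\tr(W_j^TW_j)^{k+1}$, which is one of the functions $e^i_{ab}$. For
small $s$ the pair $(W_j,P_j+s\nabla_jg)$ is admissible. Proposition
\ref{pencil} shows that
\begin{equation}\label{skew}
W_j^TY_j,\quad P_j^TY_j,\quad(\nabla_jg)^TY_j\quad
\mbox{are skew-symmetric, for all }g\in\cA.
\end{equation}
With $g=\tr(W_j^TW_j)^2$, this says that the skew-symmetric matrix
$W_j^TY_j$ commutes with $W_j^TW_j$. The latter has simple spectrum, so
$W_j^TY_j=0$.

If $j=L$, take $g=|W_L^Tc|^2$. Then $(W_L^Tc)(c^TY_L)$ is
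skew-symmetric of rank at most one, hence zero. Since $c$ is arbitrary,
$Y_L=0$. If $j<L$, note that $\nabla_je^j_{a1}=2N_j^aW_j$. A suitable
linear combination of the $e^j_{a1}$ therefore has
$\nabla_jg=v_kv_k^TW_j$ at our point. As $W_j^Tv_k\neq0$ by (G2), the
same argument gives $v_k^TY_j=0$ for all $k$. Together with the
transposed statements, we have proved:
\begin{equation}\label{orth}
\begin{array}{lll}
r_j\geq r_{j-1}:&\quad Y_j=0\ \mbox{ if }j=L,&\quad U_j^TY_j=0\ \mbox{ if }j<L;\\[3pt]
r_j\leq r_{j-1}:&\quad Y_j=0\ \mbox{ if }j=1,&\quad Y_jU_{j-1}=0\ \mbox{ if }j>1.
\end{array}
\end{equation}

\emph{Step 4: wide layers.} Call $0<i<L$ \emph{wide} if
$r_i>r_{i-1}+r_{i+1}$. If $i$ is not wide, $U_i$ is surjective. By
(\ref{orth}), the only components of $Y$ which can be non-zero are
$Y_i$ and $Y_{i+1}$ with $i$ wide. Two wide indices are never adjacent,
so we can treat them separately.

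Let $i$ be wide and put $Z=(Y_i\,|\,Y_{i+1}^T)$. By (\ref{orth}),
$U_i^TZ=0$. By (\ref{skew}) and its transposed version, the diagonal
blocks of $(U_i')^TZ+Z^TU_i'$ vanish. Its lower left block is
\[
C=Y_{i+1}P_i+P_{i+1}Y_i.
\]
To see that $C=0$, use (\ref{star}) with $s=0$, $t_i=t_{i+1}=t$ and
$f=e^i_{a+1,b+1}$, written as
\[
f(M)=\tr\bigl((M_{i+1}M_{i+1}^T)^a\,X\,(M_i^TM_i)^b\,X^T\bigr),
\qquad X=M_{i+1}M_i.
\]
Under the variation $\delta M_i=tY_i$, $\delta M_{i+1}=tY_{i+1}$, the
two Gram matrices in this formula are stationary, while
$\delta X=t^2C$. Dividing by $t^2$ and letting $t\to0$, we find
\[
\tr\bigl((W_{i+1}W_{i+1}^T)^a\,C\,(W_i^TW_i)^b\,(W_{i+1}W_i)^T\bigr)=0
\qquad(a,b\geq0).
\]
Both Gram matrices here are invertible with simple spectrum. In their
eigenbases, the entries of $W_{i+1}W_i$ are
$\sigma_k'\sigma_l\la v_k,u_l\ra\neq0$. Vandermonde's determinant gives
$C=0$.

Now Lemma \ref{gram} provides $A\in\so(r_i)$ with
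$A(U_i\,|\,U_i')=(0\,|\,Z)$. The corresponding variation
(\ref{rotation}) fixes $W$ and moves $P$ by $Y_i$ and $Y_{i+1}$.
Summing over the wide indices, we conclude that $\zeta\in\fk z$.

\emph{Step 5: the count.} Suppose that $(A_1,\dots,A_{L-1})$ fixes $z$.
Then $A_j$ commutes with $W_jW_j^T$, $P_jP_j^T$, $W_{j+1}^TW_{j+1}$ and
$P_{j+1}^TP_{j+1}$. A skew-symmetric matrix which commutes with a
symmetric one kills its eigenvectors of simple eigenvalue. So, by (G1),
$A_j$ kills the image of $(U_j\,|\,U_j')$. Conversely, such matrices
$A_j$ fix $z$. By (G2), this image has codimension
$\max(0,r_j-2r_{j-1}-2r_{j+1})$, which gives the formula for $\nu_j$.
\end{proof}

\subsection{ReLU networks}

Consider a fully connected network with ReLU activations in the hidden
layers, with or without biases. We regard each bias as the weight of an
edge coming from an auxiliary source. A \emph{path monomial} is the
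product of the weights along a path from an input neuron, or from the
source, to an output neuron \cite{StGr}. The network factors locally
through these monomials, and they are the model used for ReLU networks
in \cite{MGP1,MGP2}.

\begin{corollary}\label{relu}
Let the depth and the widths be arbitrary.
\begin{enumerate}
\item[(i)] Every conservation law of the family of path monomials is
constant near each generic point.
\item[(ii)] Let $h$ be smooth on $I\times E\times E$ and analytic in
$(\theta,p)$. If $h$ is conserved for the squared loss of the ReLU
network on every data set, wherever that loss is smooth, then $h$ is
constant.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Assign a number $\mu_v$ to each hidden neuron, and put $\mu_v=0$ at
the other vertices. Let $\fg$ consist of the diagonal maps
$\delta\theta_e=(\mu_v-\mu_u)\theta_e$, where $e$ is the edge from $u$
to $v$. Suppose that no weight vanishes. A variation preserves all path
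monomials if and only if the sum of the $\delta\theta_e/\theta_e$ along
each full path is zero. In that case the partial sum up to a hidden
neuron $v$ does not depend on the path, and we take it as $\mu_v$. This
proves (H1).

If $\mu_v\neq0$, a full path through $v$ has at least two edges along
which $\mu$ changes. So each point of $\Sigma$ has two vanishing
coordinates, which proves (H2). Since $\fg\cap\so(E)=0$, Theorem
\ref{converse} gives (i).

(ii) Choose one neuron in each of the hidden layers $l,\dots,L-1$, and
require exactly these hidden neurons to be active. This pattern occurs
on a non-empty open set of pairs $(\theta,x)$, for $l=1$ if there are
no biases, and for every $1\leq l\leq L$ if there are biases. On that
set, each output is a polynomial $f$ in $\theta$. As in Remark
\ref{square}, we have $Zh=0$, and $X_fh=0$ on an open set of values of
$\theta$. By analyticity, $X_fh=0$ everywhere.

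Varying $x$ and the chosen neurons, and subtracting the outputs for
consecutive values of $l$, we obtain all the path monomials. So $h$ is
a conservation law of that family, and $dh=0$ on a dense set by (i).
\end{proof}

\begin{remark}
Analyticity is needed in (ii). Take a network without biases and with
at least three hidden layers. Its output vanishes identically if all
entries of $W_2$, or all entries of $W_3$, are negative. Let $\chi$ be
a smooth bump function with small support around a point where all
entries of $W_2$, $W_3$ and $P_3$ equal $-1$, and all entries of $P_2$
equal $1$. Put $s=\int dt/a$. The function $\chi(\theta-sp,p)$ is
conserved by the free motion. On its support, $W_2$ is negative for
$s\leq0$ and $W_3$ is negative for $s\geq0$, so no force acts there.
Hence it is conserved for all data.
\end{remark}

\subsection{Transformers}

The input is a matrix $X\in\R^{n\times d}$ whose rows are the tokens,
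with $n,d\geq2$. Let $\nu$ act on each row by the normalization
$x\mapsto x/\sqrt{\epsilon_0+|x|^2/d}$, where $\epsilon_0>0$. We
consider any finite composition of residual blocks of the two types
\begin{align*}
X&\longmapsto X+\sum_h\mathrm{softmax}\bigl(\hat XQ_hK_h^T\hat X^T\bigr)\hat XV_hO_h^T,\\
X&\longmapsto X+\sigma(\hat XU)W^T,
\qquad\qquad\hat X=\nu(X)\,\mathrm{diag}(\gamma).
\end{align*}
Each block has its own parameters: a gain $\gamma\in\R^d$, and either
matrices $Q_h,K_h,V_h,O_h\in\R^{d\times r}$ with $r\leq d$, or matrices
$U,W\in\R^{d\times m}$. The softmax acts on rows, with or without a
causal mask. The activation $\sigma$ is real analytic on $\R$ and is
not a polynomial, as is the case for GELU, SiLU and $\tanh$.

Let $\fg$ be spanned by the variations
\begin{gather*}
\delta\gamma=-\Lambda\gamma,\qquad\delta U=\Lambda U,\qquad\delta W=0,\\
\delta Q_h=\Lambda Q_h+Q_ha_h,\qquad\delta K_h=\Lambda K_h-K_ha_h^T,\\
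\delta V_h=\Lambda V_h+V_hb_h,\qquad\delta O_h=-O_hb_h^T,
\end{gather*}
with one diagonal matrix $\Lambda$ for each block, and two $r\times r$
matrices $a_h,b_h$ for each head. They preserve the function computed
by the network. The next result is proved in the Appendix.

\begin{proposition}\label{rank}
The Transformer and the Lie algebra $\fg$ satisfy (H1).
\end{proposition}

\begin{corollary}\label{transformer}
For any number of blocks and heads, the entries of the matrices
\begin{gather*}
e^{\int\tau}\bigl(Q_h^T\dot Q_h-\dot Q_h^TQ_h+K_h^T\dot K_h-\dot K_h^TK_h\bigr),\\
e^{\int\tau}\bigl(V_h^T\dot V_h-\dot V_h^TV_h+O_h^T\dot O_h-\dot O_h^TO_h\bigr)
\end{gather*}
form a complete set of conservation laws. There are exactly $r(r-1)$
independent laws per head.
\end{corollary}

\begin{proof}
We check (H2). Suppose that a non-zero element of $\fg_\CC$ kills
$\theta$. If $\Lambda_{ii}\neq0$ in some block, then $\gamma_i=0$.
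Moreover, $U_{i1}=0$ or $(Q_1K_1^T)_{ii}=0$, according to the type of
the block, since $\delta(Q_1K_1^T)=\Lambda Q_1K_1^T+Q_1K_1^T\Lambda$.
If every $\Lambda$ is zero, then, for some head, both $Q_h$ and $K_h$,
or both $V_h$ and $O_h$, have rank less than $r$. Each case has
codimension at least two.

An element of $\fg$ is skew-symmetric exactly when every $\Lambda$ is
zero and all $a_h,b_h$ are skew-symmetric. Theorem \ref{converse} gives
completeness. The integrals are independent because $\fk$ has trivial
generic stabilizer.
\end{proof}

\begin{remark}\label{history}{\bf Previous approaches.}
The use of Lie algebras to count conservation laws of training dynamics
is due to \cite{MGP1}, for gradient flows, and to \cite{MGP2}, for
momentum flows. Theorem \ref{linear} and Corollary \ref{relu}(i) prove
in all cases the statements which \cite{MGP2} establishes in depth-two
cases and checks by computer in deeper ones.

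Most later work concerns the gradient flow, whose laws are functions of
$\theta$ alone and differ from those found here. Residual blocks and
single-head attention are treated in \cite{MGP3}, and multi-head
attention in \cite{NgMo,Tr}. The preprint \cite{Lost} deals with
gradient flow on deep linear networks and with discrete update rules,
including heavy ball steps. For general networks it announces complete
lists of laws under two rank conditions at a point. We have not
compared those conditions with (H1) and (H2). Theorem \ref{linear}
concerns the flow (\ref{flow}) and has no hypothesis on the widths or
on the symmetry action.

The integrals in Corollary \ref{transformer} appear in \cite{SiKuSh};
our contribution is their completeness. Identifiability of related deep
attention models is studied in \cite{Ko1,Ko2}. We only need the
infinitesimal statement of Proposition \ref{rank}.
\end{remark}

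\section{Conclusions and Future Work}

We have determined the conservation laws of the momentum flow, near
generic points, for all linear networks, for the path parametrization
of all fully connected ReLU networks, and for a class of Transformers
of arbitrary depth. In each case they all come from Noether's theorem.
Theorem \ref{spin} shows that this is a property of those models, and
not a general principle.

Several questions remain. We have not classified the linear groups for
which the converse of Noether's theorem fails. Our results also say
nothing about the additional invariants of non-generic states, such as
balanced initializations at rest. Finally, Theorem \ref{laplace} holds
for every polynomial model, so it may be useful for convolutional and
tensor networks.

\appendix

\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{equation}{0}

\begin{proof}[Proof of Lemma \ref{gram}]
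If $B$ is injective, put $B^+=(B^TB)^{-1}B^T$ and take
\[
A=\delta B\,B^+-(\delta B\,B^+)^T-(B^+)^T(B^T\delta B)B^+.
\]
If $B$ is surjective, the hypothesis gives $\delta B=AB$ with
$A=-(BB^T)^{-1}B\,\delta B^T$. Then $B^T(A+A^T)B=0$, so $A$ is
skew-symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pencil}]
If $n=1$, every pair is admissible. Let $n\geq2$. The complex symmetric
matrices of corank at least two have codimension three, so the
derogatory ones have codimension at least two. The map $M\mapsto M^TM$
is a submersion on the matrices of rank $n$. The matrices of smaller
rank have codimension at least two if $m>n$. If $m=n$, they form an
irreducible hypersurface, and at its point
$\mathrm{diag}(0,1,\dots,n-1)$ the matrix $M^TM$ is non-derogatory.
Hence the cone of all $M$ with $M^TM$ derogatory has codimension at
least two. A generic projective line misses it, and this is an open
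condition.

Let $N$ be complex, symmetric and non-derogatory. The matrices
commuting with $N$ are the polynomials in $N$, which are symmetric. So
$A\mapsto[A,N]$ is injective on $\so(n,\CC)$. Its image lies in the
space of symmetric matrices $S$ with $\tr(N^kS)=0$ for $0\leq k<n$.
These $n$ conditions are independent, so both spaces have dimension
$n(n-1)/2$ and they coincide.

Now put $N(t)=M^TM$ and $S(t)=t(M^TY+Y^TM)$. These are polynomials of
degree at most two in $t$, and $\tr(N(t)^kS(t))=0$ for all $t\in\CC$.
Therefore
\[
S(t)=[A(t),N(t)]
\]
for a unique $A(t)\in\so(n,\CC)$, which is holomorphic in $t$. It is
bounded at infinity, because $t^{-2}N(t)$ tends to the non-derogatory
matrix $P^TP$ and $t^{-2}S(t)$ is bounded. So $A$ is constant. Since
$S(0)=0$, we get $A=0$. Thus $S$ vanishes identically, which is the
assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rank}]
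The gradients of the model are orthogonal to $\fg\theta$. By
analyticity, it is enough to find one point where they span a space of
dimension $\dim E-\dim\fg$. (The generic stabilizer is trivial by the
verification of (H2) in the proof of Corollary \ref{transformer}.)

Let $\theta^\varepsilon$ be obtained from $\theta$ by multiplying all
the matrices $O_h$ and $W$ by $\varepsilon$. The network function
satisfies
\[
g(\theta^\varepsilon,X)=X+\varepsilon\Phi(\theta,X)+O(\varepsilon^2),
\]
together with its derivatives in $\theta$, where $\Phi$ is the sum of
all the residual branches evaluated at the same input $X$. Rank is
lower semicontinuous. So it suffices to prove that, for generic
$\theta$, a variation which preserves $\Phi(\theta,X)$ for all $X$ lies
in $\fg\theta$.

Put $G=\mathrm{diag}(\gamma)$, $A_h=GQ_hK_h^TG$ and $B_h=GV_hO_h^T$,
and let $u_i,w_i$ be the columns of $GU$ and $W$. From now on, $h$ and
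$i$ run over the heads and neurons of all blocks. Generically, these
objects are non-zero, $A_h\neq\pm A_{h'}$ for $h\neq h'$, and no two of
the $u_i$ are proportional.

The image of $\nu$ contains an open set. By analyticity, the identity
$\delta\Phi=0$ persists when $\nu(X)$ is replaced by any matrix. Take
the matrix with rows $x+y,\dots,x+y,x$. With or without a mask, the
last row of $\Phi$ is
\begin{equation}\label{lastrow}
\sum_h\bigl(x+s(x^TA_hy)\,y\bigr)^TB_h+\sum_i\sigma(\la u_i,x\ra)w_i^T,
\quad s(u)=\frac{(n-1)e^u}{1+(n-1)e^u}.
\end{equation}
We take the variation, subtract its value at $y=0$, and replace $x$ by
$tx$. With $\alpha_h=x^TA_hy$, this gives
\[
\sum_h\Bigl(t\,s'(t\alpha_h)\,(x^T\delta A_hy)\,y^TB_h
+s(t\alpha_h)\,y^T\delta B_h\Bigr)=0,
\]
an identity between meromorphic functions of $t$. For generic $(x,y)$,
the numbers $|\alpha_h|$ are distinct and non-zero, and $y^TB_h\neq0$.
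The poles of $s$ are simple and non-zero. Take the head with the
largest $|\alpha_h|$. A pole of $s(t\alpha_h)$ of least modulus is not
a pole of the terms of any other head. The coefficient of the double
pole gives $x^T\delta A_hy=0$, and then that of the simple pole gives
$y^T\delta B_h=0$. Removing this head and continuing, we find
$\delta A_h=0$ and $\delta B_h=0$ for all $h$.

It remains to vary the second sum in (\ref{lastrow}). Infinitely many
Taylor coefficients of $\sigma$ at $0$ are non-zero. For the
corresponding degrees $k$,
\[
\sum_i\la u_i,x\ra^{k-1}\lambda_{ik}(x)=0,\qquad
\lambda_{ik}(x)=k\la\delta u_i,x\ra w_i+\la u_i,x\ra\,\delta w_i.
\]
Fix $i$. For $j\neq i$, choose a vector $c_j$ orthogonal to $u_j$ but
not to $u_i$. The operator $\prod_{j\neq i}\partial_{c_j}^2$ kills all
terms except the $i$-th. If $\la u_i,c\ra\neq0$ and $q\geq1$, then
$\partial_c$ maps the products of $\la u_i,x\ra^q$ with linear forms
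bijectively onto the products of $\la u_i,x\ra^{q-1}$ with linear
forms. So $\lambda_{ik}=0$ whenever $k$ is large. Two such values of
$k$ give $\delta u_i=0$ and $\delta w_i=0$.

Finally, the entries of $\gamma$ are generically non-zero. After
subtracting an element of $\fg\theta$, we may suppose that
$\delta\gamma=0$ in each block. Then $\delta U=0$, $\delta W=0$,
$\delta(Q_hK_h^T)=0$ and $\delta(V_hO_h^T)=0$. As $Q_h$ and $K_h$ have
rank $r$, the third equation gives $\delta Q_h=Q_ha_h$ and
$\delta K_h=-K_ha_h^T$ for some $a_h$. The same holds for $V_h$ and
$O_h$. Thus the variation lies in $\fg\theta$.
\end{proof}

\end{document}
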